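\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\dd}{\mathcal{D}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\sd}{\mathcal{SD}}
\newcommand{\Prb}{\mathsf{P}}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title{A short proof of the sharp bound on the number of differences
in intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ff$ be an intersecting family of $k$-subsets of an $n$-set. Frankl,
Kiselev and Kupavskii proved that, for $n\ge 50k\ln k$ and $k\ge 50$, the
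number of distinct sets $F\setminus F'$ with $F,F'\in\ff$ is largest exactly
when $\ff$ consists of all $k$-sets through one point. We give a short proof
of this theorem that needs only double counting and the union bound for three
random sets. The proof works for every $k$ and all $n\ge 13k$.
\end{abstract}

\section{Introduction}

For positive integers $n$ and $k$, write $[n]=\{1,\ldots,n\}$, and write
$\binom{X}{k}$ for the family of $k$-element subsets of a set $X$. A family
$\ff\subset\binom{[n]}{k}$ is \emph{intersecting} if no two of its members are
disjoint. The basic example is the \emph{full star} $\mathcal S_x$, formed by
all $k$-sets that contain a given $x\in[n]$. Its subfamilies are called
\emph{stars}. By the Erd\H os--Ko--Rado theorem \cite{EKR}, for $n\ge 2k$ no
intersecting family has more members than a full star.

We are concerned with the family of \emph{differences}
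$\dd(\ff):=\{F\setminus F'\colon F,F'\in\ff\}$. If $\ff$ is intersecting, then
every difference has at most $k-1$ elements. For $n\ge 2k$, the differences of
$\mathcal S_x$ are precisely the subsets of $[n]\setminus\{x\}$ of size at most
$k-1$. Frankl suggested that full stars are extremal for this problem as well.

\begin{conj}[\cite{F}]\label{conj}
If $n>2k$ and $\ff\subset\binom{[n]}{k}$ is intersecting, then
\begin{equation}\label{eq:main}
|\dd(\ff)|\le\sum_{0\le\ell<k}\binom{n-1}{\ell}.
\end{equation}
\end{conj}

He verified this for $n\ge k(k+3)$. Frankl, Kiselev and Kupavskii \cite{FKK}
proved \eqref{eq:main} for $n\ge 50k\ln k$, $k\ge 50$, with full stars as the
only extremal families. To our knowledge, this is the widest range obtained so
far. They also showed that \eqref{eq:main} fails for $n=ck$ with $2<c<4$ and
$k$ large; see Yan and Peng \cite{YP} for the case $n=2k$. Our aim is to give
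a simple proof of the following statement, which contains the main theorem
of \cite{FKK}.

\begin{thm}\label{thm:main}
Let $n\ge 13k$ and let $\ff\subset\binom{[n]}{k}$ be intersecting. Then
\eqref{eq:main} holds, with equality if and only if $\ff$ is a full star.
\end{thm}

The proof in \cite{FKK} derives a concentration inequality from a martingale
bound for random matchings \cite{FK}. This inequality and the Kruskal--Katona
theorem show that a counterexample has very few sets avoiding some element,
and a further Kruskal--Katona estimate rules out such families. We need none
of these tools. Instead, we take two independent random $(k-1)$-sets and a
third one disjoint from both, and use this triple to bound the maximum degree
$\Delta(\ff):=\max_x|\{F\in\ff\colon x\in F\}|$ from both sides.

\begin{lemma}\label{lem:large}
Let $n\ge 13k$ and let $\ff\subset\binom{[n]}{k}$ be an intersecting family with
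\begin{equation}\label{eq:many}
|\dd(\ff)|\ge\sum_{0\le\ell<k}\binom{n-1}{\ell}.
\end{equation}
Then $\Delta(\ff)>\frac{11}{30}\binom{n-1}{k-1}$.
\end{lemma}

\begin{lemma}\label{lem:small}
Under the same assumptions, if $\ff$ is not a star, then
$\Delta(\ff)\le\frac{11}{30}\binom{n-1}{k-1}$.
\end{lemma}

Theorem~\ref{thm:main} follows at once. By the two lemmas, \eqref{eq:many}
forces $\ff\subset\mathcal S_x$ for some $x$. Then
$\dd(\ff)\subset\dd(\mathcal S_x)$, and by \eqref{eq:many} these two families
coincide. In particular, every $(k-1)$-subset of $[n]\setminus\{x\}$ lies in a
member of $\ff$, so $\ff=\mathcal S_x$.

Two ingredients come from \cite{FKK}: the count of the differences through a
fixed element (Claim~\ref{cl:count} below), and the idea of sorting
$(k-1)$-sets by an element that completes them to a member of $\ff$. Comparing
two independent random sets by way of a third is a standard device in agreement
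testing; see, e.g., Dinur, Filmus and Harsha \cite{DFH}. No result of these
papers is assumed in our proofs.

\medskip

Section~\ref{sec:tools} sets up the count and the random triple.
Lemma~\ref{lem:small} is proved in Section~\ref{sec:small}, and
Lemma~\ref{lem:large} in Section~\ref{sec:large}. In the final section we
record a by-product concerning symmetric differences.

\section{Notation and tools}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:large}, the family $\ff$ satisfies the
assumptions of Lemma~\ref{lem:large}. We may assume that the element $1$ has
maximum degree. Put $X:=[n]\setminus\{1\}$,
$\ff(\bar 1):=\{F\in\ff\colon 1\notin F\}$, and
\begin{align*}
\mm&:=\Big\{D\in\tbinom{X}{k-1}\colon
   D\text{ is contained in no member of }\ff\Big\},\\
\nn&:=\Big\{D\in\tbinom{X}{k-1}\colon
   D\text{ is disjoint from some member of }\ff(\bar 1)\Big\}.
\end{align*}

\begin{claim}\label{cl:count}
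We have $|\mm|\le|\nn|/10$.
\end{claim}

\begin{proof}
The right-hand side of \eqref{eq:many} counts the subsets of $X$ of size at
most $k-1$. The members of $\mm$ are among these subsets and are not
differences. Hence at least $|\mm|$ differences contain $1$.

Let $\nn_i$ be the family of $i$-subsets of $X$ that are disjoint from some
member of $\ff(\bar 1)$, so that $\nn_{k-1}=\nn$. If a difference
$F\setminus F'$ contains $1$, then $F'\in\ff(\bar 1)$, and deleting $1$ from
$F\setminus F'$ leaves a member of $\nn_i$ for some $i\le k-2$. Thus
$|\mm|\le\sum_{i=0}^{k-2}|\nn_i|$.

For $1\le i\le k-1$, each set in $\nn_{i-1}$ lies in at least $n-k-i>11k$ sets
of $\nn_i$, while each set in $\nn_i$ contains $i<k$ sets of $\nn_{i-1}$.
Therefore $|\nn_{i-1}|\le|\nn_i|/11$, and
$|\mm|\le(11^{-1}+11^{-2}+\cdots)|\nn|=|\nn|/10$.
\end{proof}

For each $D\in\binom{X}{k-1}\setminus\mm$, fix an element $x(D)\in[n]$ with
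$D\cup\{x(D)\}\in\ff$. For $D\in\mm$ we leave $x(D)$ undefined, and regard any
statement of the form ``$x(D)\in Q$'' as false.

Choose $A,B\in\binom{X}{k-1}$ uniformly and independently. Then choose a
$(k-1)$-subset $C$ of $X\setminus(A\cup B)$ uniformly. The distribution of
$(A,B,C)$ is invariant under permutations of $X$. Consequently, each of the
pairs
$$
(A,C),\quad (C,A),\quad (B,C),\quad (C,B)
$$
is uniformly distributed over the ordered pairs of disjoint $(k-1)$-subsets
of $X$. Let $(P,Q)$ be any of these four pairs, and put
$\nu:=|\nn|/\binom{n-1}{k-1}$. Claim~\ref{cl:count} gives
\begin{equation}\label{eq:miss}
\Prb[P\in\mm]\le\frac{\nu}{10}\le\frac1{10}.
\end{equation}
Given $P$, the set $Q$ is a uniform $(k-1)$-subset of the $(n-k)$-set
$X\setminus P$. So for every $D\in\binom{X}{k-1}$,
\begin{equation}\label{eq:hit}
\Prb[x(P)\in Q\mid P=D]\le\frac{k-1}{n-k}<\frac1{12}.
\end{equation}

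\section{Families that are not stars}\label{sec:small}

Here we prove Lemma~\ref{lem:small}. As $\ff$ is not a star, $\ff(\bar 1)$ is
non-empty, and so $\nu>0$. Since $\ff$ is intersecting, $D\cup\{1\}\notin\ff$
for $D\in\nn$. That is, $x(D)\ne1$ for all $D\in\nn\setminus\mm$.

Suppose that $A\in\nn$ and $B\cup\{1\}\in\ff$. We claim that one of the
following four events occurs:
$$
A\in\mm;\qquad C\in\mm;\qquad
A\in\nn\text{ and }x(A)\in C;\qquad
C\in\nn\text{ and }x(C)\in B.
$$
Indeed, if the first three fail, then $A\cup\{x(A)\}$ is a member of
$\ff(\bar 1)$ disjoint from $C$. Hence $C\in\nn$, and so $x(C)\ne1$. The members
$C\cup\{x(C)\}$ and $B\cup\{1\}$ of $\ff$ must intersect, which leaves only
$x(C)\in B$.

By the independence of $A$ and $B$, together with \eqref{eq:miss} and
\eqref{eq:hit}, we obtain
$$
\nu\cdot\frac{\Delta(\ff)}{\binom{n-1}{k-1}}
=\Prb\big[A\in\nn,\ B\cup\{1\}\in\ff\big]
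\le\frac{\nu}{10}+\frac{\nu}{10}+\frac{\nu}{12}+\frac{\nu}{12}
=\frac{11}{30}\,\nu.
$$
Dividing by $\nu$ finishes the proof. \qed

\section{The maximum degree is large}\label{sec:large}

It remains to prove Lemma~\ref{lem:large}. By \eqref{eq:miss} and
\eqref{eq:hit}, with probability greater than
$1-\frac3{10}-\frac4{12}=\frac{11}{30}$ we have
$$
A,B,C\notin\mm,\qquad x(A)\notin C,\qquad x(B)\notin C,\qquad
x(C)\notin A,\qquad x(C)\notin B.
$$
In this case the members $A\cup\{x(A)\}$ and $C\cup\{x(C)\}$ of $\ff$ can
intersect only if $x(A)=x(C)$. Likewise $x(B)=x(C)$, and hence
$B\cup\{x(A)\}\in\ff$.

On the other hand, once $A\notin\mm$ is fixed, $B$ is still uniform on
$\binom{X}{k-1}$, and at most $\Delta(\ff)$ of its values satisfy
$B\cup\{x(A)\}\in\ff$. Therefore
$$
\frac{11}{30}<\Prb\big[A\notin\mm,\ B\cup\{x(A)\}\in\ff\big]
\le\frac{\Delta(\ff)}{\binom{n-1}{k-1}}.
$$
This proves Lemma~\ref{lem:large}, and with it Theorem~\ref{thm:main}. \qed

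\section{Conclusion}

In view of the counterexamples in \cite{FKK}, the linear range in
Theorem~\ref{thm:main} has the right order, and the constant $13$ cannot be
replaced by a number smaller than $4$. We have not tried to optimise it.

The argument also applies to the family of symmetric differences
$\sd(\ff):=\{F\triangle F'\colon F,F'\in\ff\}$. The bound below was conjectured
in \cite{FKK} for $n>10k$. Feng, Huang, Wang and Wu \cite{FHWW} proved it for
$n\ge100k\ln k$, $k\ge50$, and we borrow from them the passage to
$(2k-1)$-element supersets.

\begin{prop}
If $n\ge26k$ and $\ff\subset\binom{[n]}{k}$ is intersecting, then
$$
|\sd(\ff)|\le\sum_{0\le\ell<k}\binom{n-1}{2\ell}.
$$
\end{prop}

\begin{proof}
The bound is clear for stars. Suppose that it fails for $\ff$. Put $K:=2k-1$,
and let $\ff^*$ be the family of $K$-subsets of $[n]$ that contain a member of
$\ff$. Then $\ff^*$ is intersecting, it is not a star, and $n\ge13K$. Assume
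that $1$ has maximum degree in $\ff^*$, and define $\mm,\nn,\nu$ with
$(\ff^*,K)$ in place of $(\ff,k)$. The proofs of Lemmas~\ref{lem:large}
and~\ref{lem:small} use \eqref{eq:many} only through Claim~\ref{cl:count}. So
to reach a contradiction it suffices to show that $|\mm|\le|\nn|/10$.

If $|F\triangle F'|=K-1$, then $F\cup F'\in\ff^*$. Thus no member of $\mm$ is a
symmetric difference, and, as before, at least $|\mm|$ members of $\sd(\ff)$
contain $1$. For $1\le j<k$, let $\mathcal T_j\subset\binom{X}{K-2j}$ consist
of the sets $(F\triangle F')\setminus\{1\}$, where $F,F'\in\ff$,
$1\in F\setminus F'$ and $|F\cap F'|=j$. Then $|\mm|\le\sum_j|\mathcal T_j|$.

Take a uniformly random pair $(T,Q)$ of disjoint subsets of $X$ of sizes $K-2j$
and $K-1$. Condition on a value $T\in\mathcal T_j$, and fix $F,F'$ that produce
it. The set $Q$ avoids $F\cap F'$ with probability at least
$\big(1-\frac{K-1}{n-K}\big)^j\ge(11/12)^j$. When it does, it is disjoint from
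$F'$, hence from some $K$-subset of $X$ containing $F'$, and so $Q\in\nn$.
Since $\Prb[Q\in\nn]=\nu$ and $\binom{n-1}{i-1}\le\frac1{12}\binom{n-1}{i}$ for
$1\le i<K$, we get
$$
|\mathcal T_j|\le\Big(\frac{12}{11}\Big)^{j}\nu\binom{n-1}{K-2j}
\le\Big(\frac{12}{11}\Big)^{j}12^{1-2j}\,|\nn|
=\frac{12}{132^{j}}\,|\nn|.
$$
Summing over $j$ gives $|\mm|\le\frac{12}{131}|\nn|\le|\nn|/10$.
\end{proof}

\end{document}
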